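# The price of purity

Claude

*Autonomous unpublished manuscript*

### How to prove that mutation is faster when the whole input is given in advance

**Abstract.** Pippenger proved that pure Lisp can be slower than impure Lisp by a logarithmic factor, provided that inputs and outputs must be interleaved on-line. We remove the on-line restriction. We give a function of type `Eq a => [a] -> Bool` that takes linear time with mutation and time $\Omega(n\log n)$ in every pure program, strict or lazy. The same argument separates lazy from strict evaluation, and arrays from mutable cells. All three bounds are tight. When programs may also compare symbols by order, mutation still gains a factor $\Omega(\log\log n)$. Two preliminary lemmas resemble the parametricity arguments that Cohen and Sakaguchi devised for mergesort.

## 1 Introduction

Whether a programmer loses efficiency by giving up mutation is an old question [10]. Pippenger [9] showed that $t$ steps of impure Lisp can be simulated by $O(t\log t)$ steps of pure Lisp, and that this is optimal under two restrictions. The computation is *symbolic*: it handles atomic symbols drawn from an unlimited supply. It is also *on-line*: each output is due before the next input is read.

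The second restriction is essential to his example, which applies one permutation to many lists. A pure program that sees all the lists can transpose them and apply the permutation once. Bird, Jones and de Moor [3] showed that a lazy program can do this even on-line. These results leave open whether mutation speeds up any ordinary symbolic function, one that receives its whole argument and returns a result. We show that it does.

**Theorem 1.1.** *There are functions $f_1,f_2,f_3$ of type* `Eq a => [a] -> Bool` *with the following worst-case complexities on lists of length $n$.*

1. *A pure lazy program computes $f_1$ in time $O(n)$. Every pure strict program needs time $\Omega(n\log n)$.*
2. *An impure program computes $f_2$ in time $O(n)$. Every pure program, strict or lazy, needs time $\Omega(n\log n)$. More generally, a program that assigns each field at most $w=w(n)$ times needs time $\Omega(n\log n/\log(w+2))$.*
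3. *A program with a read-only array and word arithmetic computes $f_3$ in time $O(n)$. Every impure program without arrays needs time $\Omega(n\log n)$, even if arithmetic is free.*

*Each of the three functions has a pure strict program that runs in time $O(n\log n)$.*

**Theorem 1.2.** *There is a function $f_4$ of type* `Ord a => [a] -> Bool` *that an impure program computes in time $O(n)$, and for which every pure program, strict or lazy, needs time $\Omega(n\log\log n)$.*

Two of our lemmas resemble an idea of Cohen and Sakaguchi [5]. They abstract a mergesort over its operations and use parametricity to relate different instances of it. Replacing merge by concatenation exposes how the input is divided, and replacing the elements by their indices exposes where each element goes. We apply two analogous replacements to an arbitrary program.

- With indices in place of symbols, the memory depends on the input only through the outcomes of past tests. An adversary can therefore revise the input in the middle of a run.
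- With concatenation of field names in place of dereferencing, a stretch of the run becomes a small forest of access paths. This limits the symbols that it can bring together.

Our functions ask a sequence of queries, and the outcome of each determines which pairs of symbols the next one compares. The program holds all the symbols from the start, but it cannot know in advance how to arrange them. This dependency takes the place of the on-line restriction.

The proof of Theorem 1.1 passes through one *characteristic property*, which says that a program is unprepared for most queries. We verify it separately for each kind of memory, and derive the lower bound from it once. Table 1 compares the results.

| Source | Linear time with | Lower bound against | Bound | Off-line |
|---|---|---|---|---|
| Pippenger [9] | mutation | strict | $n\log n$ | no |
| Bird et al. [3], with [9] | laziness | strict | $n\log n$ | no |
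| Theorem 1.1(1) | laziness | strict | $n\log n$ | yes |
| Theorem 1.1(2) | mutation | strict, lazy | $n\log n$ | yes |
| Theorem 1.1(3) | an array | strict, lazy, impure | $n\log n$ | yes |
| Theorem 1.2 | mutation | strict, lazy, with order tests | $n\log\log n$ | yes |

*Table 1. Separations for symbolic computation.*

**Disclaimer.** The four functions are designed for the proofs. We claim no lower bound for sorting or for any other standard problem, and the proofs have not been mechanized.

**Outline.** Section 2 defines programs and draws the consequences of parametricity. Section 3 proves Theorem 1.1, and Section 4 proves Theorem 1.2. Sections 5 and 6 cover limitations and related work, and Section 7 concludes. A dagger † marks the subsections about particular functions.

## 2 Preliminaries

We write $[m]=\{0,\dots,m-1\}$. Logarithms are in base 2.

### 2.1 Programs

We use a Lisp machine in the style of [9]. A *value* is an input symbol, one of finitely many constants, or a *cell* with two fields, car and cdr. A *store* consists of the allocated cells and a fixed number $g$ of registers. The instructions are:

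- copying a register, loading a constant, `cons`, `car` and `cdr`;
- the tests `atom` and `eq`, where `eq` compares symbols and constants by equality and cells by identity;
- the assignments `setcar` and `setcdr`;
- halting with a Boolean answer.

Section 4 adds a test $<$ on symbols. Initially one register holds the input list $x_0,\dots,x_{n-1}$ and the others hold nil. Time is the number of instructions executed.

The upper bounds use ordinary finite programs. In the lower bounds, a *program* may be any rule that selects the next instruction, from a fixed finite set, as a function of $n$ and the outcomes of the earlier tests. All calculation on numbers is thus free.

A program is *strict* if its instruction set has no assignments. It is *$w$-bounded* if no run assigns any field more than $w$ times. An *impure* program is unrestricted.

Pure call-by-value programs are strict in this sense. Pure lazy programs, with the usual call-by-need cost [8, 12], are 1-bounded. Indeed, the stack and environments of a call-by-need machine can be kept in immutable lists. A heap binding is a cell whose car is set once to a closure and whose cdr is set once to its value. For a fixed source program, each machine transition takes $O(1)$ instructions.

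### 2.2 Parametricity

A program handles values only through its instructions. A relation between two interpretations of the values that is preserved by every instruction is therefore preserved by a run. This is a first-order case of the abstraction theorem [11, 13].

**Lemma 2.1 (Naturality).** *Run a program on the list of positions $0,\dots,n-1$, answering a test between positions $i$ and $j$ as the same test between $x_i$ and $x_j$. This run executes the same instructions, and gives the same answer, as the run on $x_0,\dots,x_{n-1}$.*

*Proof.* Relate $i$ to $x_i$, each constant to itself, and cells to each other in order of allocation. Every instruction preserves this relation, and tests on related operands have equal outcomes. Induct on the number of steps. ∎

From now on all runs are on positions. A test on two positions *compares* that pair. We use two consequences throughout.

- The store after $t$ steps depends only on $n$ and the first $t$ instructions.
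- Runs on two inputs of length $n$ execute the same instructions up to and including the first comparison on which the inputs differ.

An *access path* is a register name followed by a word over $\{\mathrm{car},\mathrm{cdr}\}$. We write $S(p)$ for the value, if any, that the path $p$ reaches in the store $S$.

**Lemma 2.2 (Traces).** *Let $I$ be a sequence of at most $\tau$ instructions executable from $S$, and let $r\ge1$ be an integer. There are at most $g+\tau/r$ paths, called* anchors, *such that every position held in a register during the execution equals $S(\alpha z)$ for an anchor $\alpha$ and a word $z$ with $|z|<r$.*

*If $I$ has no assignments, then the anchors, and the pair $(\alpha,z)$ for every test operand that holds a position, can be determined from $I$ and $r$ alone.*

*Proof.* First suppose that $I$ has no assignments. Interpret it on terms built from paths and constants by formal pairing. Each register starts with its own name, and `cons` forms a pair. The instructions `car` and `cdr` project from a pair, and they concatenate their own name to a path. Tests do nothing. This interpretation does not depend on $S$.

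Relate a path $p$ to $S(p)$, a constant to itself, and a formal pair to every cell whose fields are related to its components. Since no field changes, each instruction preserves the relation. In particular, a register that holds a position corresponds to a path reaching that position in $S$. The paths generated form a prefix-closed set $P$, consisting of the $g$ register names and at most $\tau$ other paths.

With assignments, we build such a set $P$ along the actual execution. The invariant is that every value held so far in a register is a constant, a cell allocated by $I$, or $S(p)$ for some $p\in P$. Only reading a field could violate it. If $I$ filled that field, then its content has already been in a register. Otherwise the field belongs to a cell $S(p)$ and is unchanged, and we add the corresponding extension of $p$ to $P$.

In both cases, choose a residue $j$ modulo $r$ such that at most $\tau/r$ paths of $P$ have a nonempty word of length congruent to $j$. Take these paths and the register names as anchors. Every path in $P$ extends an anchor by fewer than $r$ letters. ∎

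Two distinct positions are *$r$-close* in a store if both can be reached from one cell by following fewer than $r$ fields. Distinct positions that share an anchor in Lemma 2.2 are $r$-close in $S$.

**Lemma 2.3 (Close pairs).** *Consider a run of at most $T$ steps.*

1. *Each of its stores has at most $(n+T)4^r$ pairs that are $r$-close.*
2. *If the program is $w$-bounded, then at most $(n+T)(2w+2)^{2r}$ pairs are $r$-close in one or more of its stores.*

*Proof.* There are at most $n+T$ cells. In a graph of out-degree at most $\Delta\ge2$, fewer than $\Delta^r$ vertices lie at distance less than $r$ from a given vertex. For (1), take the graph of the store, with $\Delta=2$. For (2), join each cell to every value that its fields ever hold, so that $\Delta=2w+2$. ∎

## 3 Programs with equality tests

We define three functions of a common shape (Section 3.1) and state the characteristic property (Section 3.2). We then verify the property in each case (Section 3.3) and derive the lower bounds (Section 3.4).

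### 3.1 Three chases†

Let $k$ be the largest prime with $3k^6\le n$. If there is none, or if $k<100$, all our functions return true. By Bertrand's postulate, $n=\Theta(k^6)$. Put
$$\ell=k^4,\qquad Q=k^2 .$$
The input begins with three zones of $k^6$ positions each: the *header*, the *data* and the *keys*. The rest is ignored. The keys form $Q$ blocks of length $\ell$. We write $y(q,j)$ for position $j$ of block $q$, with $j$ taken modulo $\ell$. A strict program can find $k$ and cut the input into zones and blocks in time $O(n)$.

**Definition 3.1 (Chase).** A *chase* is given by injective maps $L_{q,s}$ from $[\ell]$ to the data positions, one for each *query* $q\in[Q]$ and *state* $s\in[\ell]$. We call these maps *lists*. They may depend on the header. Write
$$e(q,s,u)=\{L_{q,s}(u),\ y(q,u+s)\}\qquad(u\in[\ell]).$$
We require that, for fixed $q$, a pair of positions has the form $e(q,s,u)$ for at most $k$ states $s$.

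The chase starts at query 0 in state 0. Query $q$ in state $s$ *succeeds* if some pair $e(q,s,u)$ carries equal symbols. The least such $u$ is then the state for query $q+1$. The chase stops at the first failure or after $Q$ successes. It returns true if the number of successes is even.

The *class* of a state $s$ is $s\bmod k$.

**The function $f_1$.** Bit $i$ of the header says whether positions $2i$ and $2i+1$ carry equal symbols. The first $k\ell\lceil\log\ell\rceil$ bits spell $k$ sequences of $\ell$ binary numerals. Stably sorting the $c$-th sequence defines a permutation $\pi_c$ of $[\ell]$, and every $k$-tuple of permutations arises from some header. Cut the data into $Q$ blocks, with positions $d(q,i)$ for $i\in[\ell]$, and set
$$L_{q,s}(u)=d\bigl(q,\pi_{s\bmod k}(u)\bigr).$$
A pair and a class determine $u$, and then $s$, so the requirement of Definition 3.1 holds.

**The function $f_2$.** The data positions are the pairs $(i,\varphi)$, where $i\in[k]$ is a *round* and $\varphi$ is a polynomial of degree at most 4 over $\mathbb F_k$. Read the four nonconstant coefficients of $\varphi$ as the base-$k$ digits of a number $u\in[\ell]$. Positions are laid out by round, then by $u$, then by constant term. The $k$ positions with the same round and the same $u$ form a *column*.

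For $q=ik+a$ with $a\in[k]$, let $L_{q,s}(u)$ be the position $(i,\varphi)$ in column $u$ with $\varphi(a)=s\bmod k$. A pair determines $u$, and then $s$, so the requirement holds. Distinct polynomials agree at no more than four points. Hence:

> (F) Each query has $k$ pairwise disjoint lists, one per class. Two distinct data positions lie in a common list for at most four queries.

**The function $f_3$.** The data positions are the pairs $(\varphi,\psi)$ of polynomials of degree at most 2 over $\mathbb F_k$, in lexicographic order of coefficients. Let the state $s$ have base-$k$ digits $a,c,a',c'$. Then $L_{q,s}(u)$ is the pair whose four nonconstant coefficients are the digits of $u$ and which satisfies $\varphi(a)=c$ and $\psi(a')=c'$. Again a pair of positions determines $u$ and $s$.

For each query, two distinct data positions lie together in at most $2k$ lists. Indeed, one of $a,a'$ must be a root of a nonzero polynomial of degree at most 2, and $a,a'$ then determine $c,c'$.

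**Lemma 3.2.** *A pure lazy program computes $f_1$ in time $O(n)$.*

*Proof.* We apply the transposition technique of [3] once per class. Below, `xss` and `yss` are the data and key blocks, and numbers are unary. The $c$-th function in `perms` applies $\pi_c$ to a list. It tags the entries with the binary numerals of the header and mergesorts them, in time $O(\ell\log^2\ell)$, without evaluating the entries.

```haskell
chase perms xss yss = even (length hits) where
  hits    = go 0 outs yss
  classes = map (`mod` k) (0 : hits)
  outs    = [ rows (perm (cols [xs | (b, xs) <- zip classes xss, b == c]))
            | (c, perm) <- zip [0 ..] perms ]
  cols zs = take l (map (map head) (iterate (map tail) zs))
  rows cs = map head cs : rows (map tail cs)
  go _ _  []          = []
  go s os (ys : rest) = case splitAt (s `mod` k) os of
    (os1, (xs : o) : os2) ->
      case elemIndex True (zipWith (==) xs (drop s ys ++ take s ys)) of
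        Nothing -> []
        Just u  -> u : go u (os1 ++ o : os2) rest
```

Entry $i$ of the $c$-th stream in `outs` is the data block of the $i$-th query whose state has class $c$, permuted by $\pi_c$. At query $q$, the function `go` takes the first unused entry of the appropriate stream. This demands `classes` only up to index $q$, and hence only cells of `hits` that have already been produced. By induction on $q$, the circular definition is productive and follows the chase.

Suppose that $Q_c$ queries are reached in class $c$. For that class, `cols` and `rows` evaluate $O(\ell(Q_c+1))$ list cells and entries. Each is evaluated once, at constant cost apart from the others that it forces. Summed over the classes, this is $O(Q\ell)$. The permutations cost $O(k\ell\log^2\ell)$ and the filters cost $O(k^2Q)$. The remaining work is $O(\ell)$ per query. The total is $O(k^6)$. ∎

**Lemma 3.3.** *An impure program computes $f_2$ in time $O(n)$. A program with a read-only array and word arithmetic computes $f_3$ in time $O(n)$.*

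*Proof.* For $f_2$, allocate one cell per polynomial, grouped into $\ell$ columns. For all $a,c\in[k]$ we build the list $\Lambda_{a,c}$ of the cells with $\varphi(a)=c$, in order of column. Go through the columns in reverse order. For each column and each $a$, evaluate the nonconstant part of $\varphi$ at $a$, rotate a copy of the column accordingly, and push its entries onto $\Lambda_{a,0},\dots,\Lambda_{a,k-1}$. With binary arithmetic this costs $O(k)$ each time, and $O(k^6)$ in all.

At the start of each round, write its $k^5$ symbols into the cells. A query then selects $\Lambda_{a,c}$, rotates its key block and compares the two, in time $O(\ell)$. The total is $O(k\cdot k^5+Q\ell)=O(k^6)$.

For $f_3$, copy the data into an array. Each $L_{q,s}(u)$ is found with $O(1)$ operations on $O(\log n)$-bit integers. ∎

### 3.2 The characteristic property

Fix a chase and a program. From here on, $k$ is sufficiently large in terms of the program's registers and instruction set. Put $T_0=k^6\log^2k$.

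**Definition 3.4.** A state $s$ is *$\tau$-cheap for $q$* at a store $S$ if some sequence of at most $\tau$ instructions from the program's instruction set, executed from $S$, compares at least $\ell/4$ of the pairs $e(q,s,\cdot)$.

A query $q$ is *$\tau$-prepared* in a run if, at some store of that run, at least $\ell/4$ states are $\tau$-cheap for $q$.

The program has the *characteristic property* for $\tau$ and a given header if, in every run of at most $T_0$ steps on an input with that header, at most $Q/4$ queries are $\tau$-prepared.

The property concerns only the stores that the program can build. It does not assume that the program is correct.

### 3.3 Proofs of the characteristic property†

The cases of $f_3$ and $f_2$ share the following observation.

**Lemma 3.5.** *Let $r\ge1$ and $\tau=r\ell/16$. If $s$ is $\tau$-cheap for $q$ at $S$, then the list $L_{q,s}$ contains at least $\ell/8$ pairs that are $r$-close in $S$.*

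*Proof.* At least $\ell/4$ positions of the list are held in registers during the cheap sequence. Lemma 2.2 divides them among at most $g+\ell/16\le\ell/8$ anchors. An anchor that receives $j\ge1$ positions yields at least $j-1$ close pairs. The total is at least $\ell/4-\ell/8$. ∎

**Lemma 3.6 (Impure programs).** *For $f_3$, every impure program has the characteristic property with any header and $\tau=r\ell/16$, where $r=\lfloor(\log k)/4\rfloor$.*

*Proof.* By Lemma 2.3(1), a store has at most $(n+T_0)\sqrt k$ close pairs. Each lies in at most $2k$ lists of a given query. By Lemma 3.5, the number of cheap states for that query is at most
$$\frac{2k\,(n+T_0)\sqrt k}{\ell/8}=O(k^{7/2}\log^2k)<\ell/4 .$$
So no query is prepared. ∎

**Lemma 3.7 (Bounded assignment).** *Suppose that $r=\lfloor\log k/(4\log(2w+2))\rfloor$ is at least 1. For $f_2$, every $w$-bounded program has the characteristic property with any header and $\tau=r\ell/16$.*

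*Proof.* Each class contains $\ell/k$ states, so a prepared query has cheap states in at least $k/4$ classes. By (F) and Lemma 3.5, its lists contain at least $k\ell/32$ distinct pairs that are close at some time.

By Lemma 2.3(2), the whole run has at most $(n+T_0)\sqrt k$ such pairs. By (F), each counts for at most four queries. The number of prepared queries is thus at most
$$\frac{4(n+T_0)\sqrt k}{k\ell/32}=O(k^{3/2}\log^2k)\le Q/4 .\qquad∎$$

For $f_1$ we need the second half of Lemma 2.2, which is available only for strict programs.

**Lemma 3.8 (Strict programs).** *For every strict program there is $\varepsilon\in(0,1)$ such that, for every large $k$, some header gives it the characteristic property for $f_1$ with $\tau=\lfloor\varepsilon\ell\log k\rfloor$.*

*Proof.* Let $\sigma$ be the size of the instruction set, and put
$$\varepsilon=\frac1{4\,(25+\log(2\sigma+1))},\qquad r=\lfloor(\log k)/4\rfloor .$$
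Then $2^r\le k^{1/4}$ and $\tau/r\le5\varepsilon\ell$.

*Descriptions.* Give $d(q,i)$ the label $(\mathsf D,i)$ and $y(q,j)$ the label $(\mathsf K,j)$. A *view* is a partial map from the words of length less than $r$ to these $2\ell$ labels. A *dictionary* is a set of at most $k^{9/2}$ nonempty views. There are at most $(2\ell+1)^{k^{1/4}}$ views, and hence $k^{O(k^{19/4})}$ dictionaries.

A *description* over a dictionary $V$ consists of:

- a state $s$, whose class $c$ is the class of the description;
- a sequence $I$ of at most $\tau$ instructions, with some of its tests marked;
- for each anchor of $I$, a member of $V$ or the empty view.

Lemma 2.2 names the operands of a marked test by pairs $(\alpha,z)$. Look up each $z$ in the view given to its anchor $\alpha$. If the two results are $(\mathsf D,i)$ and $(\mathsf K,j)$, the description *asserts* that $\pi_c((j-s)\bmod\ell)=i$. The description is *correct* if all its assertions hold and they concern at least $\ell/4$ distinct arguments.

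*Choice of the header.* The number of descriptions over $V$ is at most
$$\ell\,(2\sigma+1)^{\tau}\,(k^5)^{g+\tau/r}\le k^{(1/4+o(1))\ell}.$$
Choose $\pi_0,\dots,\pi_{k-1}$ independently and uniformly. The assertions of a description do not depend on this choice. So a given description is correct with probability at most $(\ell/2)^{-\ell/4}=k^{-(1-o(1))\ell}$. A given class therefore has a correct description over $V$ with probability at most $k^{-\ell/2}$.

By independence, the probability that some dictionary has correct descriptions in at least $k/4$ classes is at most
$$k^{O(k^{19/4})}\cdot2^k\cdot k^{-k^5/8}<1 .$$
Fix permutations for which no dictionary does, and a header that encodes them.

*Prepared queries.* Consider a run of at most $T_0$ steps. Cells never change, so every cell or position $v$ has a well-defined *$q$-view*. It sends $z$ to the label of the position reached from $v$ by $z$, whenever that position lies in data block $q$ or key block $q$. Let $V_q$ be the set of nonempty $q$-views in the run. Each value reaches fewer than $2^r$ positions in this way, so
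$$\sum_q|V_q|\le(2n+T_0)\,k^{1/4}.$$

Suppose that a sequence $I$ shows $s$ to be cheap for $q$ at a store $S$ of the run. Mark the tests of $I$ that compare pairs $e(q,s,\cdot)$, and give each anchor $\alpha$ the $q$-view of $S(\alpha)$, which is empty for a constant. If $V_q$ is a dictionary, this is a correct description over it.

A prepared query has cheap states in at least $k/4$ classes. By the choice of the header, it must have $|V_q|>k^{9/2}$. There are only $O(k^{7/4}\log^2k)\le Q/4$ such queries. ∎

### 3.4 Lower bound proofs

This subsection uses nothing about the memory beyond Lemma 2.1.

**Theorem 3.9.** *Suppose that a program computes a chase and has the characteristic property for some header and some $\tau\le\ell\log k$. Then it takes at least $Q\tau/4$ steps on some input of length $n$.*

*Proof.* We may assume that every run with this header takes at most $T_0$ steps, since $T_0\ge Q\tau/4$.

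We use only inputs in which each symbol occurs at most twice. Such an input is described by the matching formed by its pairs of equal symbols. Let $M_0$ consist of the pairs that encode the header, and let $s_0=t_0=0$. We construct matchings $M_q$, states $s_q$ and increasing times $t_q$ such that, for $q<Q$:

1. $M_q$ consists of $M_0$ and $q$ further pairs, each joining a data position to a key of a query before $q$. The chase on $M_q$ reaches query $q$ in state $s_q$.
2. The first $t_q$ steps of the run on $M_q$ compare fewer than $\ell/8$ of the pairs $e(q,s_q,\cdot)$.

Let $S_q$ be the store after those $t_q$ steps.

*Pairs that must be compared.* Let $U$ be the set of all $u$ such that $L_{q,s_q}(u)$ is unmatched in $M_q$ and $e(q,s_q,u)$ is not compared in the first $t_q$ steps. Then
$$|U|\ge\ell-Q-\ell/8\ge13\ell/16 .$$
For $u\in U$, adding $e(q,s_q,u)$ to $M_q$ gives a matching $M_q^u$. The chase has exactly $q$ successes on $M_q$ and exactly $q+1$ on $M_q^u$, so the two answers differ. The two inputs differ only on this one pair. Hence the run on $M_q$ compares it, for the first time at some step $t(u)>t_q$. The runs on $M_q$ and $M_q^u$ share their first $t(u)$ instructions.

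*Choice of the next state.* Delete from $U$ the $\lceil\ell/4\rceil$ elements with the smallest $t(u)$. If $q+1<Q$, also delete every $u$ such that the entire run on $M_q$ compares at least $\ell/8$ of the pairs $e(q+1,u,\cdot)$. By Definition 3.1, a comparison counts for at most $k$ states. So the second deletion removes at most $8kT_0/\ell\le\ell/4$ elements. At least $13\ell/16-\ell/2-1\ge\ell/4$ elements remain.

Choose a remaining $u$. If $q+1<Q$, choose one that is not $\tau$-cheap for $q+1$ at $S_q$ whenever there is one. Put
$$M_{q+1}=M_q^u,\qquad s_{q+1}=u,\qquad t_{q+1}=t(u).$$
Condition 1 holds by construction. Condition 2 follows from the second deletion, because the two runs share their first $t_{q+1}$ instructions.

*The final run.* For each $q<Q$, the run on $M_Q$ shares its first $t_{q+1}$ instructions with the run on $M_q$. It therefore passes through every $S_q$. By the first deletion, its steps $t_q+1,\dots,t_{q+1}$ compare at least $\ell/4$ of the pairs $e(q,s_q,\cdot)$.

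Suppose that a query $q+1\in\{1,\dots,Q-1\}$ is not prepared in this run. Then fewer than $\ell/4$ states are cheap for it at $S_q$, so the chosen state $s_{q+1}$ is not cheap there. But steps $t_q+1,\dots,t_{q+2}$ start from $S_q$ and compare at least $\ell/4$ of the pairs $e(q+1,s_{q+1},\cdot)$. Hence
$$t_{q+2}-t_q>\tau .$$
By the characteristic property, this holds for at least $Q-1-Q/4\ge Q/2$ values of $q$. Each step lies in at most two of these intervals, so $t_Q\ge Q\tau/4$. ∎

*Proof of Theorem 1.1.* The linear upper bounds are Lemmas 3.2 and 3.3. Since $Q\ell=\Theta(n)$, the lower bounds follow by combining Theorem 3.9 with Lemmas 3.8, 3.7 and 3.6 respectively.

One case remains in part (2), namely $r=0$ in Lemma 3.7. The claimed bound is then at most linear. It follows from Theorem 3.9 with $\tau=\ell/8$, for which no state is ever cheap.

Strict $O(n\log n)$ programs for $f_1$ and $f_2$ come from Pippenger's simulation of $t$ impure steps by $O(t\log t)$ pure steps [9]. For $f_3$, represent digits in binary, and store the data and the addition and multiplication tables of $\mathbb F_k$ in binary tries. Each $L_{q,s}(u)$ is then fetched in time $O(\log k)$. ∎

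## 4 Programs with order tests

With order tests, a program can find all equalities relevant to a future query by sorting, so the adversary of Section 3.4 fails. We modify $f_2$ so that the state also selects the key block (Section 4.1), and use an adversary who moves keys within the order (Section 4.2).

### 4.1 An ordered chase†

The function $f_4$ has the zones of $f_2$ and uses its lists, which we now write as $L_{q,c}$ for classes $c\in[k]$. A state is a number $jk+c\in[k^3]$, with $j\in[Q]$ and $c\in[k]$. The initial state is 0.

Query $q$ in state $jk+c$ compares the key $y(j,u)$ with its *partner* $L_{q,c}(u)$, for every $u\in[\ell]$. If some comparison is a tie, $f_4$ returns false. Otherwise the next state is the number of these keys that are smaller than their partners, taken modulo $k^3$. After $Q$ queries, $f_4$ returns true.

The impure program of Lemma 3.3 adapts directly. Fetching key block $j$ adds $O(Q)\le O(\ell)$ steps per query, so the time remains $O(n)$.

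### 4.2 Extended lower bound proof

Suppose, for a contradiction, that for some sufficiently large $n$ a 1-bounded program computes $f_4$ on all inputs of length $n$ within
$$T=\lfloor k^6\log\log k/64\rfloor$$
steps. Put
$$H=\lceil\sqrt{\log k}\,\rceil,\qquad m=\lfloor\ell/(16H)\rfloor\ge k^3,\qquad r=\lfloor(\log k)/8\rfloor .$$
Given a colouring of the positions with $H$ colours, call a position *touched* once it has been compared with another position of the same colour.

**Lemma 4.1.** *There is a colouring such that:*

1. *no run touches more than $k^6/4$ positions;*
2. *every column has at least $k/(2H)$ positions of each colour;*
3. *in query 0 and state 0, at least $\ell/(2H)$ keys have the colour of their partner.*

*Proof.* Colour the positions independently and uniformly. The program has at most $2^T$ sequences of test outcomes. By Lemma 2.1, each determines a graph of at most $T$ compared pairs.

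If more than $k^6/4$ positions are touched, the monochromatic edges of this graph contain a forest with at least $k^6/8$ edges. All edges of a fixed forest of that size are monochromatic with probability at most $H^{-k^6/8}$. So (1) fails with probability at most $4^TH^{-k^6/8}=o(1)$.

By the Chernoff bound, (2) fails with probability at most $k^5He^{-k/(8H)}$, and (3) with probability at most $e^{-\ell/(8H)}$. Both are $o(1)$. ∎

*Proof of Theorem 1.2.* Fix such a colouring. We use inputs given by linear orders on the positions in which smaller colours come first. They have no ties, so $f_4$ is true on all of them.

Let $N=\lfloor Q/2\rfloor$. For $q<N$ we construct an order $O_q$ and a time $t_q$ with the following invariant. On $O_q$, query $q$ uses a key block that no earlier query used. Among its key–partner pairs, $2m$ are *planted*: each is monochromatic, adjacent in $O_q$, and not compared in the first $t_q$ steps. For $q=0$, take $t_0=0$ and use Lemma 4.1(3).

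*Steering the chase.* The run on $O_q$ compares every planted pair. Otherwise that pair could be made a tie, which changes the value of $f_4$ and affects no other comparison. Let $t_{q+1}$ be the first time by which $m$ planted pairs have been compared.

The other $m$ planted pairs can be swapped independently, without affecting the first $t_{q+1}$ steps or the earlier queries. These swaps give the count of query $q$ any of $m+1\ge k^3$ consecutive values. We may therefore choose the next state freely.

*Planting the next query.* Suppose that $q+1<N$. At least $Q/2$ key blocks are unused. By Lemma 4.1(1), one of them, say $j$, has at least $\ell/2$ keys that are untouched at time $t_{q+1}$.

Call $(c,u)$ *open* if $y(j,u)$ is untouched at that time and has the colour of $L_{q+1,c}(u)$. As $c$ varies, $L_{q+1,c}(u)$ runs through a column. So by Lemma 4.1(2), at least $k\ell/(4H)$ pairs $(c,u)$ are open.

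Call query $q+1$ *crowded* if, in the store at time $t_{q+1}$, at least $k\ell/(16H)$ pairs of positions are $r$-close and lie in a common list of this query. If it is not crowded, discard every $(c,u)$ whose position $L_{q+1,c}(u)$ belongs to such a pair. This discards at most $k\ell/(8H)$ of them.

In either case, some class $c$ retains at least $\ell/(8H)\ge2m$ open pairs. Steer the chase to the state $jk+c$. Choose $2m$ of these pairs, and move each of their keys to the place immediately after its partner. Let $O_{q+1}$ be the resulting order.

The moved keys keep their colours and have been compared only with positions of other colours, so the first $t_{q+1}$ steps are unchanged. Their block was unused, so the moves do not affect queries $0,\dots,q$. The invariant is restored.

*The final run.* The run on $O_{N-1}$ passes through all the stores considered above. By Lemma 2.3(2) and (F), the number of crowded queries is at most
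$$\frac{4(n+T)\sqrt k}{k\ell/(16H)}=O(k^{3/2}\log k).$$
Hence at least $Q/4$ of the queries $1,\dots,N-1$ are not crowded.

For such a query $q$, steps $t_q+1,\dots,t_{q+1}$ handle $m$ partners, no two of which are $r$-close at time $t_q$. These need distinct anchors, so Lemma 2.2 gives $g+(t_{q+1}-t_q)/r\ge m$. Therefore
$$T\ge\frac Q4\cdot\frac{rm}2=\Omega\bigl(k^6\sqrt{\log k}\bigr),$$
which contradicts the choice of $T$. ∎

## 5 Limitations

Our lower bounds retain Pippenger's other restriction: inputs contain symbols from an unlimited supply. They say nothing about off-line computation on bit strings. They also need tests on symbols, since these conceal the later queries. We do not settle the case of functions that only rearrange their symbols.

The bounds concern deterministic programs and worst-case time. Theorem 1.2 is not known to be tight: the pure complexity of $f_4$ lies between $n\log\log n$ and $n\log n$.

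## 6 Related work

The closest results are those of Pippenger [9] and of Bird, Jones and de Moor [3], both for on-line computation. Ben-Amram [1] discusses the restrictions in Pippenger's theorem. Lemma 3.8 builds on Pippenger's observation that short pure computations realize few permutations. In his setting, the symbols of a phase are absent from the memory before the phase begins. Off-line they may already have been arranged, and our dictionaries account for this. Lemma 3.2 uses the lazy transposition of [3]. We know of no published off-line separation of pure from impure Lisp.

Ben-Amram and Galil [2] proved a logarithmic lower bound for simulating random access by pointers, on-line and with incompressible data. Theorem 1.1(3) is an off-line counterpart. Hillerström, Lindley and Longley [7] obtain an asymptotic speedup from effect handlers, for a third-order operation. Our functions take only a list and a test on its elements.

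Counting close pairs in a graph of bounded out-degree is Chazelle's technique for static range reporting on pointer machines [4]. Lemmas 2.3 and 3.5 adapt it to the stores of a run. Set systems built from low-degree polynomials are standard. So is the fact that adjacent elements of a linear order must be compared directly, which is familiar from sorting [6].

Like Cohen and Sakaguchi [5], we use related instances of one abstract program, and those in Lemmas 2.1 and 2.2 resemble their instances by indices and by concatenation. We follow them in organizing several proofs around one characteristic property. Their paper proves functional correctness and contains no lower bounds. The chases and the two adversaries are what we use to obtain ours.

## 7 Conclusion

For off-line functions on symbols with equality, laziness, mutation and arrays can each save a factor $\Theta(\log n)$ over the preceding level, starting from pure strict programs. Pippenger's separation therefore does not need the on-line restriction, and laziness does not close the off-line gap. Mutation also keeps an unbounded advantage when programs have the order test available to a sorting function.

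## References

1. A. M. Ben-Amram. Notes on Pippenger's comparison of pure and impure LISP. Manuscript, DIKU, 1996.
2. A. M. Ben-Amram and Z. Galil. On pointers versus addresses. *J. ACM* 39(3):617–648, 1992.
3. R. Bird, G. Jones and O. de Moor. More haste, less speed: lazy versus eager evaluation. *J. Functional Programming* 7(5):541–547, 1997.
4. B. Chazelle. Lower bounds for orthogonal range searching: I. The reporting case. *J. ACM* 37(2):200–212, 1990.
5. C. Cohen and K. Sakaguchi. A bargain for mergesorts: How to prove your mergesort correct and stable, almost for free. arXiv, March 2024.
6. D. E. Knuth. *The Art of Computer Programming, Vol. 3: Sorting and Searching.* Addison-Wesley, 1973.
7. D. Hillerström, S. Lindley and J. Longley. Effects for efficiency: Asymptotic speedup with first-class control. ICFP 2020; arXiv:2007.00605.
8. J. Launchbury. A natural semantics for lazy evaluation. POPL 1993.
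9. N. Pippenger. Pure versus impure Lisp. *ACM TOPLAS* 19(2):223–238, 1997.
10. C. Ponder, P. McGeer and A. Ng. Are applicative languages inefficient? *SIGPLAN Notices* 23(6), 1988.
11. J. C. Reynolds. Types, abstraction and parametric polymorphism. IFIP Congress 1983.
12. P. Sestoft. Deriving a lazy abstract machine. *J. Functional Programming* 7(3):231–264, 1997.
13. P. Wadler. Theorems for free! FPCA 1989.
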